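\documentclass[oneside]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Proof}{\medskip\noindent\emph{Proof: }}
\newcommand{\cqfd}{\hfill $\Box$\medskip}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\hh}{\hat h}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\wh}{\widehat{\mathrm{wt}}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\ind}[1]{\mathbf 1(#1)}
\newcommand{\sX}{\mathsf X}
\newcommand{\sM}{\mathsf M}
\newcommand{\sF}{\mathsf F}
\newcommand{\qbinom}[2]{{\genfrac{[}{]}{0pt}{}{#1}{#2}}_q}

\begin{document}
\title[Fractional-lattice paths and RSOS paths]{Fractional-lattice paths and RSOS paths: bijections for all Virasoro minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Half-lattice paths are known to be in weight-preserving bijection with the RSOS paths of the minimal models $\M(p,2p\pm1)$. We extend this correspondence to every minimal model, and from the half-lattice to the $1/k$-lattice. For $p'>kp$, one local rule turns the $1/k$-lattice paths of $\M(p,p')$ into its RSOS paths, and this range of $k$ is sharp. For $p'<2p$, a second bijection does the same for half-lattice paths in a strip of width $2p$. Gordon's partitions occur as a special case. Composing the two maps gives bijections between the RSOS paths of different models, such as $\M(5,6)$ and $\M(3,10)$.
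\end{abstract}

\maketitle

\section{Introduction}

This paper is about bijections between lattice path models for the characters of the Virasoro minimal models $\M(p,p')$, where $1<p<p'$ are coprime. For $1\le r<p$ and $1\le s<p'$, the normalised character is
\begin{equation}\label{Eq:Char}
\chi^{p,p'}_{r,s}=\frac1{(q)_\infty}\sum_{\lambda\in\ZZ}
\bigl(q^{\lambda^2pp'+\lambda(p'r-ps)}-q^{(\lambda p+r)(\lambda p'+s)}\bigr),
\end{equation}
with $(q)_\infty=\prod_{i\ge1}(1-q^i)$. We keep this notation when $p$ and $p'$ are not coprime.

Each of these characters is a generating function of Forrester--Baxter RSOS paths \cite{FB,FLPW}. Jacob and Mathieu \cite{JM} found a second model for $\M(p,2p+1)$, whose paths lie on the half-integer lattice. Blondeau-Fournier, Mathieu and Welsh \cite{BMW10,BMW} then constructed weight-preserving bijections between half-lattice paths and RSOS paths for the two families $\M(p,2p\pm1)$. They deduced that the half-lattice generating functions are Virasoro characters \cite[Theorem~1]{BMW}.

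Their later paper \cite{BMW17} treats paths of finite length for the same two families. Feh\'er, Pearce and Vittorini-Orgeas \cite{FPV}, continuing \cite{TP}, computed the local energies of the $2\times2$ fused Forrester--Baxter models with $p'>2p$. They recovered the half-lattice weight when $p'=2p+1$, and checked for small lengths that the configuration sums are finitized Virasoro characters. Related polynomial identities appear in \cite{BMP,SW}. As far as we know, the only other bijections of this kind concern $p=2$, where Burge \cite{Burge} related Gordon's partitions to lattice paths.

Here we construct such bijections for all minimal models. Theorem \ref{Thm:1} concerns paths on the $1/k$-lattice, and applies exactly when $k<p'/p$. Theorem \ref{Thm:2} concerns half-lattice paths for $p'<2p$. Together they give a half-lattice model, with an explicit bijection to RSOS paths, for every character of every minimal model.

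The first bijection is a growth diagram in the sense of Fomin \cite{Fomin}. Away from the dark bands defined below, its local rule is the $\widehat{\mathfrak{sl}}_2$ combinatorial $R$-matrix \cite{NY,IKT}, and the two conservation laws that we prove are modelled on the Yang--Baxter equation for that map. The new ingredient is the behaviour of the rule across a dark band. The second bijection uses the insertion scheme of \cite[\S5]{BMW} and the particles of \cite{FLPW}. Its intermediate objects are close to the admissible monomials of Feigin \emph{et al.} \cite{FJMMT}. The new ingredient there is the decomposition of the strip into blocks.

RSOS paths are reviewed in Section \ref{Sec:RSOS}, and the theorems are stated in Section \ref{Sec:Frac}. The two bijections occupy Sections \ref{Sec:Bij1} and \ref{Sec:Bij2}. We write $\ind{P}$ for $1$ if the statement $P$ is true, and for $0$ otherwise.

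\section{RSOS paths}\label{Sec:RSOS}

\subsection{Specification}

Let $1<p<p'$ be integers. A \emph{band} is an interval $[z,z+1]$ with $z\in\ZZ$. A \emph{band structure of type $(p,p')$} declares $p-1$ bands $[e_j,e_j+1]$, with $1\le e_1<\dots<e_{p-1}\le p'-2$, to be \emph{dark}, and all others to be \emph{light}. For coprime $p$ and $p'$, the \emph{standard} structure has $e_j=\lfloor jp'/p\rfloor$.

Let $\rho(z)$ be the number of $j$ with $e_j<z$. Fix $1\le r<p$ and $1\le s<p'$. Call $[e_r,e_r+1]$ the \emph{tail band}, and set
\[
T=\{e_r,e_r+1\},\qquad \alpha(z)=\rho(z)-r+1,\qquad \beta(z)=r-\rho(z).
\]
The set $\PP_{r,s}$ of RSOS paths consists of the integer sequences $h=(h_0,h_1,\ldots)$ with $h_0=s$, $1\le h_x<p'$ and $|h_x-h_{x-1}|=1$, and with $h_x\in T$ for large $x$. Edge $x$ joins $(x-1,h_{x-1})$ to $(x,h_x)$, and is directed NE or SE.

\subsection{Weighting RSOS paths}

We use the weight of \cite{FLPW}. A vertex $x\ge1$ is \emph{scoring} if it is straight and its right edge is dark, or if it is a peak or valley and its right edge is light. It is then \emph{up-scoring} if its left edge is NE, and \emph{down-scoring} otherwise. Among the first $x$ edges, $u_x=\frac12(x-h_x+s)$ are SE and $v_x=\frac12(x+h_x-s)$ are NE. Set
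\[
\wt(h)=\sum_{x\text{ up-scoring}}u_x+\sum_{x\text{ down-scoring}}v_x .
\]

Give edge $x$ the \emph{index} $\iota_x=\rho(h_x)$ if it is NE, and $\iota_x=\rho(h_x)+1$ if it is SE. An edge in the $j$th dark band has index $j$. The difference $\iota_{x+1}-\iota_x$ is $1$, $-1$ or $0$ according as vertex $x$ is up-scoring, down-scoring or non-scoring.

\begin{lemma}\label{Lem:Local}
For $h\in\PP_{r,s}$,
\[
\wt(h)=\sum_{x\text{ a peak}}x\,\alpha(h_x-1)+\sum_{x\text{ a valley}}x\,\beta(h_x+1).
\]
\end{lemma}

\Proof Let $U_x$ and $D_x$ count the up-scoring and down-scoring vertices at positions $\ge x$, so that $U_x-D_x=r-\iota_x$. Put $w_x=U_x=U_{x+1}$ if edge $x$ is SE, and $w_x=D_x=D_{x+1}$ if it is NE. Counting by edges gives $\wt(h)=\sum_xw_x=\sum_xx(w_x-w_{x+1})$. The difference $w_x-w_{x+1}$ is $0$ at a straight vertex, $\iota_{x+1}-r=\alpha(h_x-1)$ at a peak, and $r-\iota_{x+1}=\beta(h_x+1)$ at a valley.
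\cqfd

\subsection{Generating function}

For the standard structure, the next lemma is in \cite{FB,FLPW}. The usual recurrence argument works for any structure.

\begin{lemma}\label{Lem:GF}
For every band structure of type $(p,p')$, $\sum_{h\in\PP_{r,s}}q^{\wt(h)}=\chi^{p,p'}_{r,s}$.
\end{lemma}

\Proof For $1\le b<p'$ with $b\equiv s+L\pmod2$, and $\iota\in\{\rho(b),\rho(b)+1\}$, let $X^\iota_L(b)$ be the generating function of the paths of length $L$ from $s$ to $b$. The last vertex is scored as if the next edge had index $\iota$. With $u=\frac12(L-b+s)$ and $v=L-u$,
\[
X^\iota_L(b)=\begin{cases}
X^{\iota}_{L-1}(b-1)+q^vX^{\iota+1}_{L-1}(b+1)&\text{if }\iota=\rho(b),\\
q^uX^{\iota-1}_{L-1}(b-1)+X^{\iota}_{L-1}(b+1)&\text{if }\iota=\rho(b)+1,
\end{cases}
\]
where $X^0_L(0)=X^p_L(p')=0$ and $X^\iota_0(b)=\ind{b=s}$. The solution, in terms of Gaussian polynomials, is
\[
X^\iota_L(b)=\sum_{\lambda\in\ZZ}\Bigl(q^{\lambda^2pp'+\lambda(p'\iota-ps)}\qbinom{L}{u-\lambda p'}
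-q^{(\lambda p+\iota)(\lambda p'+s)}\qbinom{L}{u-\lambda p'-s}\Bigr).
\]
Indeed, each term is a constant multiple of some $q^{\iota n}\qbinom{L}{u-n}$, which satisfies both recurrences by the two $q$-Pascal identities. The boundary values follow on replacing $\lambda$ by $-\lambda$, respectively $-1-\lambda$, in the second term. The initial values are immediate. Now take $b\in T$ and $\iota=r$, and let $L\to\infty$.
\cqfd

\section{Fractional-lattice paths}\label{Sec:Frac}

\subsection{Specification}

Let $k\ge1$. A \emph{$k$-step} is a pair of integers $(a,b)$ with $|a-b|\le k$ and $a-b\equiv k\pmod 2$. Its \emph{window} $W(a,b)$ is the set of $k+1$ consecutive integers centred on $\frac12(a+b)$, and it contains $a$ and $b$. The step is \emph{allowed} if its window lies in the strip $[1,p'-1]$. This is the adjacency condition of the fused RSOS models \cite{DJKMO}.

The set $\HH^{(k)}_{r,s}$ of \emph{$1/k$-lattice paths} consists of the sequences $\hh=(\hh_0,\hh_1,\ldots)$ whose steps $(\hh_{x-1},\hh_x)$ are allowed $k$-steps, with $\hh_0=s$ and with $\hh_x\in T$ for large $x$. To explain the name, draw each step as $k$ edges, the NE edges first, and shrink the picture by a factor of $k$. The result is a path on the $1/k$-lattice whose valleys occur only at integer positions.

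For $k$-steps $(a,b)$ and $(b,c)$, put $I=W(a,b)\cap W(b,c)$ and define the \emph{local energy}
\begin{equation}\label{Eq:H}
H^{(k)}(a,b,c)=\sum_{z\in I,\ z<b}\alpha(z)+\sum_{z\in I,\ z>b}\beta(z).
\end{equation}
The weight of $\hh$ is
\[
\wh(\hh)=\sum_{x\ge1}x\,H^{(k)}(\hh_{x-1},\hh_x,\hh_{x+1}).
\]
By Lemma \ref{Lem:Local}, the case $k=1$ is the RSOS model.

Call a band structure \emph{$k$-sparse} if
\[
e_1\ge k,\qquad e_{j+1}-e_j\ge k\quad(1\le j\le p-2),\qquad e_{p-1}\le p'-1-k.
\]
A window then contains at most one dark band. Hence the local energies in the tail vanish, and $\wh$ is a finite sum. A $k$-sparse structure of type $(p,p')$ exists exactly when $p'>kp$, and in that case the standard structure is $k$-sparse.

\begin{theorem}\label{Thm:1}
For every $k$-sparse band structure of type $(p,p')$ and all $r,s$, the rule \eqref{Eq:Rule} below defines a weight-preserving bijection $\HH^{(k)}_{r,s}\to\PP_{r,s}$. Consequently,
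\begin{equation}\label{Eq:Main}
\sum_{\hh\in\HH^{(k)}_{r,s}}q^{\wh(\hh)}=\chi^{p,p'}_{r,s}.
\end{equation}
For the standard structure, \eqref{Eq:Main} holds for all $r$ and $s$ if and only if $k<p'/p$.
\end{theorem}

For $p'<2p$ we change the strip. The definitions above involve only a strip, its dark bands, a tail band and a starting height. Given $r$ and $s$, let $\widetilde\HH_{r,s}$ be the set of $1/2$-lattice paths in the strip $[1,2p-1]$ that start at $2r$, when the dark bands are
\begin{equation}\label{Eq:Bands2}
\bigl[\lfloor 2pi/p'\rfloor,\lfloor 2pi/p'\rfloor+1\bigr],\qquad 0<i<p',\quad i\equiv s\pmod 2,
\end{equation}
and the tail band is the one with $i=s$.

\begin{theorem}\label{Thm:2}
Let $p<p'<2p$ be coprime. For all $r,s$, the construction of Section \ref{Sec:Bij2} is a weight-preserving bijection from $\widetilde\HH_{r,s}$ to the RSOS paths $\PP_{r,s}$ with the standard structure of type $(p,p')$. Consequently, $\sum_{\hh\in\widetilde\HH_{r,s}}q^{\wh(\hh)}=\chi^{p,p'}_{r,s}$.
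\end{theorem}

\subsection{Special cases}

\subsubsection*{The models $\M(p,2p\pm1)$}
Take either $k=2$, $p'=2p+1$ and $(r,s)=(\hat b,2\hat a)$ in Theorem \ref{Thm:1}, or $p'=2p-1$ and $(r,s)=(\hat a,2\hat b)$ in Theorem \ref{Thm:2}. In both cases the dark bands are those of the form $[2j,2j+1]$. The shrunken pictures are the half-lattice paths $\HH^t_{\hat a,\hat b}$ of \cite{BMW}, with $t=p$ or $t=p-\frac12$.

To compare the weights, put $y_x=\frac12\hh_x-\hat b$, $\delta=y_x-y_{x-1}$ and $\delta'=y_{x+1}-y_x$. The energy \eqref{Eq:H} at $x$ is $H_x=y_x(\delta-\delta')-\ind{\delta=1,\,\delta'=-1}$. The unnormalised weight in \cite{BMW} is half the sum of the positions of the straight vertices. It equals $\sum_xxH'_x$, where
\[
H'_x=\tfrac14(\delta^2+\delta'^2)+\tfrac12\ind{\delta=1,\,\delta'\ge0}+\tfrac12\ind{\delta\le0,\,\delta'=-1}.
\]
Checking the nine pairs $(\delta,\delta')$ gives $H'_x-H_x=\Phi(y_{x-1})-2\Phi(y_x)+\Phi(y_{x+1})$ with $\Phi(y)=\frac12y^2-\frac14y$. The two weights therefore differ by the constant $\Phi(y_0)$. Ours vanishes on the ground-state path, so it is the normalised weight of \cite{BMW}. Thus \cite[Theorem~1]{BMW} is recovered. For $k=2$ and general $p'>2p$, \eqref{Eq:H} differs from the energy of \cite{FPV} by a second difference of the same kind.

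\subsubsection*{Gordon's partitions}
Take $(p,p')=(2,2k+1)$, and let $f_x$ be the distance from $\hh_x$ to $T=\{k,k+1\}$. By parity, $f_x$ determines $\hh_x$. The steps are allowed exactly when $f_x+f_{x+1}\le k-1$, and the local energy at $x$ is $f_x$. So for $s\le k$, the paths are the partitions $(1^{f_1}2^{f_2}\cdots)$ with $f_1\le s-1$ and $f_x+f_{x+1}\le k-1$ that occur in Gordon's theorem \cite{Gordon}.

\subsubsection*{Bijections between different models}
If $p'$ and $s$ are even in Theorem \ref{Thm:2}, then \eqref{Eq:Bands2} is a $2$-sparse structure of type $(p'/2,2p)$. Both theorems then apply to the same paths. Composing the bijections proves $\chi^{p,p'}_{r,s}=\chi^{p'/2,2p}_{s/2,2r}$ directly on RSOS paths. For example, $\M(5,6)$ is related in this way to $\M(3,10)$.

\section{The $p'>kp$ bijection}\label{Sec:Bij1}

\subsection{Description}

Fix a $k$-sparse structure. A \emph{face} is an array
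\[
\begin{matrix}d&c\\a&b\end{matrix}
\]
in which $(a,b)$ and $(d,c)$ are $k$-steps, $|a-d|=|b-c|=1$, and
\begin{equation}\label{Eq:Rule}
\begin{cases}
a+b=c+d&\text{if $|a-c|<k$ and $\rho(a)=\rho(c)$,}\\
a+c=b+d&\text{otherwise.}
\end{cases}
\end{equation}
The face is \emph{folded} in the first case, where its two windows coincide. It is \emph{parallel} in the second, where the upper window is the lower one shifted by $c-b$. By parity, either $|a-c|<k$ or $|a-c|=k+1$. In the latter case we call the face \emph{extreme}.

A \emph{growth diagram} is an array $g(x,y)$, $x,y\ge0$, in which every unit square is a face, every horizontal step is allowed, and all but finitely many entries lie in $T$. The bijection sends the row $g(\cdot,0)$ of a growth diagram to its column $g(0,\cdot)$.

Here is an example for $\M(3,10)$ with $k=3$, $r=1$ and $s=5$. The dark bands are $[3,4]$ and $[6,7]$. To save space, $y$ increases to the right.
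\[
\begin{array}{c|ccccccccccccc}
x=0&5&4&5&6&7&6&7&6&7&6&5&4&3\\
x=1&8&7&6&7&6&7&6&5&4&3&4&3&4\\
x=2&7&6&7&6&5&4&3&4&3&4&3&4&3\\
x=3&6&5&4&3&4&3&4&3&4&3&4&3&4\\
x=4&3&4&3&4&3&4&3&4&3&4&3&4&3
\end{array}
\]
The $1/3$-lattice path $(5,8,7,6,3,4,\ldots)$ has energies $3,0,1,0,\ldots$ and weight $6$. Its image $(5,4,5,6,7,6,\ldots)$ has weight $4-5+6-7+8=6$ by Lemma \ref{Lem:Local}.

Reflecting the strip together with its dark bands exchanges $\alpha$ and $\beta$, and preserves all the definitions in this section. We refer to this as \emph{up-down symmetry}.

\subsection{Proof of the $p'>kp$ bijection}

\begin{lemma}\label{Lem:Face}
If $(a,b)$ is allowed and $c=b\pm1$ lies in the strip, then \eqref{Eq:Rule} determines a face whose step $(d,c)$ is allowed. Likewise, an allowed step $(d,c)$ and a height $a=d\pm1$ in the strip determine a face whose step $(a,b)$ is allowed.
\end{lemma}

\Proof In the folded case, $|d-c|\le|a-c|+|b-c|\le k$ and the window is unchanged. In the parallel case, $d-c=a-b$ and the window moves by $c-b$. Suppose that it moved from $[1,k+1]$ to $[0,k]$. Then $c=b-1$ and $a=k+1-c$ would both lie in $[1,k]$. This interval contains no dark band, so the face would be folded. The top of the strip is symmetric. The second statement follows because \eqref{Eq:Rule} is invariant under $a\leftrightarrow c$, $b\leftrightarrow d$.
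\cqfd

\begin{lemma}\label{Lem:Tail}
In a face with $b,c\in T$, we have $d=a-1$ if $a>e_r$, and $d=a+1$ otherwise. In a face with $d,c\in T$, we have $b\in T$.
\end{lemma}

\Proof By up-down symmetry, assume $a>e_r$. Let $b,c\in T$. If $c=e_r$, the tail band lies between $a$ and $c$, so the face is parallel and $d=a-1$. If $c=e_r+1$, then $c\le a\le e_r+k$. So the face is folded, and again $d=a-1$.

Now let $d,c\in T$, so that $d=a-1$. Let $b'$ be the element of $T$ other than $c$. Then $|a-b'|\le2$ and $a-b'\equiv k\pmod2$, so $(a,b')$ is a $k$-step. By the first part, the rule applied to $a,b',c$ gives $d$. Since $a$, $c$ and $d$ determine $b$, we have $b=b'$.
\cqfd

Given $\hh\in\HH^{(k)}_{r,s}$, put it in row $0$, and choose $L$ with $\hh_x\in T$ for $x\ge L$. Fill the columns $x\ge L$ with elements of $T$, which are fixed by parity. These steps are allowed, and they form faces by Lemma \ref{Lem:Tail}. Fill the remaining columns from right to left, each from the bottom up, using Lemma \ref{Lem:Face}. By Lemma \ref{Lem:Tail}, if a column eventually lies in $T$, then so does the column to its left. We obtain a growth diagram. It is the only one with row $\hh$, because every growth diagram has its distant columns in $T$.

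Conversely, put $h\in\PP_{r,s}$ in column $0$ and fill the distant rows with elements of $T$. Fill the remaining rows from the top down, each from left to right. The second halves of the two lemmas show that this gives the unique growth diagram with column $h$. The map is therefore a bijection.

\subsection{Proof of $p'>kp$ weight preservation (i)}

Give each face the energy
\[
G=\begin{cases}
\alpha(a)=\alpha(c)&\text{if it is folded and $c=b-1$,}\\
\beta(a)=\beta(c)&\text{if it is folded and $c=b+1$,}\\
\ind{(c-b)(c-a)<0}&\text{if it is parallel.}
\end{cases}
\]
This vanishes when all four corners lie in $T$. We will show that both weights equal the total energy of the growth diagram.

\begin{lemma}\label{Lem:Hor}
Let two faces lie side by side, with bottom row $a_0,b_0,c_0$ and top row $a_1,b_1,c_1$. If $G_L$ and $G_R$ are the energies of the left and right faces, then
\[
H^{(k)}(a_0,b_0,c_0)-H^{(k)}(a_1,b_1,c_1)=G_L-G_R .
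\]
\end{lemma}

\Proof By up-down symmetry, take $b_0=b$ and $b_1=b+1$. For each face, let $[m,M]$ be its lower window. Its upper window is $[m,M]$ if it is folded, and $[m+1,M+1]$ if it is parallel. Assign to the face the numbers $A=B=0$ in the first case, and $A=\alpha(m)$, $B=-\beta(M+1)$ in the second.

The offset between the left and right windows changes by at most $1$ from one row to the other. So one face, which we call \emph{high}, has the weakly higher window in both rows. Call the other \emph{low}. In each row, the set $I$ of \eqref{Eq:H} runs from the bottom of the high window to the top of the low one. Hence
\begin{equation}\label{Eq:Diff}
H^{(k)}(a_0,b,c_0)-H^{(k)}(a_1,b+1,c_1)=\beta(b+1)-\alpha(b)+A_{\rm high}+B_{\rm low}.
\end{equation}

Consider a parallel face that is not extreme. Its lower left and upper right corners lie in $[m+1,M]$, with a dark band between them. That band lies in both windows, so it is the only dark band in $[m,M+1]$. Thus $\rho(M+1)=\rho(m)+1$, which says that $A=B$.

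If the left face is extreme, then $a_0=b-k$, and its windows are the lowest possible. If the right face is extreme, then $c_0=b+k$, and its windows are the highest possible. In either event we may take the left face to be low and the right face to be high. In all cases, therefore, $A_{\rm high}+B_{\rm low}=B_L+A_R$.

It remains to check that $G_L=\beta(b+1)+B_L$ and $G_R=\alpha(b)-A_R$. For folded faces this is the definition of $G$. For a parallel left face,
\[
\beta(b+1)+B_L=\rho(M+1)-\rho(b+1)=\ind{a_0>b+1}=G_L .
\]
The middle equality follows from the position of the unique dark band, or from $M=b$ if the face is extreme. In the same way, a parallel right face has $\alpha(b)-A_R=\rho(b)-\rho(m)=\ind{c_1<b}=G_R$.
\cqfd

\subsection{Proof of $p'>kp$ weight preservation (ii)}

\begin{lemma}\label{Lem:Ver}
Let two faces lie one above the other, with left column $a_0,a,a_2$ and right column $b_0,b,b_2$, read upwards. If $G_D$ and $G_U$ are the energies of the lower and upper faces, then
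\begin{equation}\label{Eq:Ver}
H^{(1)}(a_0,a,a_2)+G_U=H^{(1)}(b_0,b,b_2)+G_D .
\end{equation}
\end{lemma}

\Proof By up-down symmetry, take $a_0=a-1$. If the lower face is folded, then $b_0=b+1$ and $G_D=\alpha(a-1)=\alpha(b)$. If it is parallel, then $b_0=b-1$ and $G_D=\ind{b+1<a}$.

\emph{Case $b_2=b+1$.} If the upper face is folded, then $a_2=a-1$ and $G_U=\beta(a)=\beta(b+1)$. If it is parallel, then $a_2=a+1$ and $G_U=\ind{b+1<a}$. When both faces are folded, both sides of \eqref{Eq:Ver} equal $\alpha(a-1)+\beta(b+1)$. When both are parallel, both sides equal $\ind{b+1<a}$.

In the mixed cases neither face is extreme. Note that $\alpha(z)+\beta(z+1)$ is $1$ if $[z,z+1]$ is light, and $0$ if it is dark.

Suppose that only the lower face is folded, so that $\rho(a-1)=\rho(b)$ and $\rho(a)\ne\rho(b+1)$. Then \eqref{Eq:Ver} says that $[b,b+1]$ is light exactly when $b+1<a$. If $b+1<a$, this band lies between $b$ and $a-1$, so it is light. Otherwise $a\le b$ and $\rho(a)=\rho(b)$, so it is dark.

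Suppose that only the upper face is folded, so that $\rho(a)=\rho(b+1)$ and $\rho(a-1)\ne\rho(b)$. Then \eqref{Eq:Ver} says that $[a-1,a]$ is light exactly when $b+1<a$. If $b+1<a$, this band lies between $b+1$ and $a$, so it is light. Otherwise $a\le b$ and $\rho(a)=\rho(b)$, so it is dark.

\emph{Case $b_2=b-1$.} If the upper face is folded, then $a_2=a+1$ and $G_U=\alpha(b-1)$. If it is parallel, then $a_2=a-1$ and $G_U=\ind{a+1<b}$. There are three possibilities.

If both faces are folded, \eqref{Eq:Ver} reads $\alpha(b-1)=\alpha(a-1)$. This holds because $\rho(a-1)=\rho(b)\ge\rho(b-1)=\rho(a)\ge\rho(a-1)$.

If only the lower face is folded, \eqref{Eq:Ver} reads $\ind{a+1<b}=0$. Indeed, $a+1<b$ and $\rho(a-1)=\rho(b)$ would make the upper face folded too. If only the upper face is folded, exchange $a$ and $b$ in this argument.

If both faces are parallel, \eqref{Eq:Ver} reads
\[
\rho(a-1)+\ind{a+1<b}=\rho(b-1)+\ind{b+1<a}.
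\]
This is trivial for $a=b$, so by symmetry let $a<b$. The upper face is then not extreme, and so $\rho(a)<\rho(b-1)$. Hence $a+1<b$. Since $b-a\le k$, the interval $[a-1,b-1]$ contains exactly one dark band, as required.
\cqfd

\subsection{Proof of $p'>kp$ weight preservation (iii)}

In a growth diagram with row $\hh$ and column $h$, let $G(x,y)$ be the energy of the face with lower left corner $(x,y)$. Put $\Gamma(x)=\sum_yG(x,y)$. Only finitely many face energies and local energies are non-zero. Summing Lemma \ref{Lem:Hor} over the rows gives $H^{(k)}(\hh_{x-1},\hh_x,\hh_{x+1})=\Gamma(x-1)-\Gamma(x)$. Therefore
\[
\wh(\hh)=\sum_{x\ge1}x\bigl(\Gamma(x-1)-\Gamma(x)\bigr)=\sum_{x,y\ge0}G(x,y).
\]
Summing Lemma \ref{Lem:Ver} over the columns, and using Lemma \ref{Lem:Local}, gives the same expression for $\wt(h)$. So the bijection preserves weight, and \eqref{Eq:Main} follows from Lemma \ref{Lem:GF}.

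\subsection{Proof that the range is sharp}

Take the standard structure with $k>p'/p$, and suppose that \eqref{Eq:Main} holds for $r=1$ and all $s$. Then all weights are finite and non-negative, and each $s$ has exactly one path of weight $0$. Here $\alpha=\rho\ge0$, and $\beta(z)\le0$ for $z>e_1$. Also $\alpha(k)\ge1$, because $e_1<k$. Let $\hh$ be the path of weight $0$ with $s=1$. Necessarily $\hh_1=k+1$.

If $p=2$, then $\beta\ge0$, so no local energy is negative. Since $\hh_2<p'<2k$, the energy at $x=1$ includes the term $\alpha(k)$. This is a contradiction.

Let $p\ge3$. The tail of $\hh$ is $c,\bar c,c,\bar c,\ldots$, where $c$ is the odd element of $T$ and $\bar c\in T$. Its steps are allowed, so $c+\bar c\ge k+2$. This forces $e_1\ge2$ and $k\le2e_1$. It follows that $(k+1,c)$ is allowed, because the top of its window is $k+\frac12(c+1)\le3e_1<p'$.

At a vertex with height in $T$, each term of \eqref{Eq:H} is at most $0$. Since the weight is finite, all these terms vanish along the tail. So the energy is $0$ at any vertex next to a step $(c,\bar c)$ or $(\bar c,c)$. In particular, $\hh^\circ=(k+1,c,\bar c,\ldots)$ is the path of weight $0$ with $s=k+1$.

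Let $E$ be the sum of the local energies of $\hh$, and let $\hh'=(\hh_1,\hh_2,\ldots)$. Then $0=\wh(\hh)=\wh(\hh')+E$, so $E\le0$. If $E=0$, then $\hh'=\hh^\circ$ and $E=H^{(k)}(1,k+1,c)\ge\alpha(k)$, which is absurd. Hence $E<0$.

Now replace $\hh_0$ by $c$. This raises the first window, so it can only remove terms $\alpha\ge0$ and add terms $\beta\le0$. The sum of the energies remains negative. Each tail step that we then prepend adds this negative sum to the weight. We eventually obtain a path of negative weight. This contradiction completes the proof of Theorem \ref{Thm:1}.
\cqfd

\section{The $p'<2p$ bijection}\label{Sec:Bij2}

\subsection{Description}

Let $p<p'<2p$ be coprime, and let $e_j=\lfloor jp'/p\rfloor$. Call each $j\in\{1,\ldots,p-1\}$ a \emph{level}. It labels both the $j$th dark RSOS band and the half-lattice height $2j$. A path $\hh\in\widetilde\HH_{r,s}$ is thus a walk $j_0=r,j_1,\ldots$ on the levels, with steps $\delta_x=j_x-j_{x-1}\in\{0,\pm1\}$. All such steps are allowed.

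In the RSOS strip, the lowest and highest bands are dark, and no two light bands are adjacent. So every height is an endpoint of one or two dark bands. The $j$th dark band has exactly one endpoint congruent to $s$ modulo $2$, which we write as $s+2\nu(j)$. \emph{Block $n$} is the set of levels with $\nu(j)=n$. It consists of one level or of two consecutive levels.

For $0<s+2n<p'$, put $y_n=2p(s+2n)/p'$. Since $jp'/p$ is never an integer,
\begin{equation}\label{Eq:Block}
\nu(j)=n\iff|2j-y_n|<2p/p',\qquad\text{where }1<2p/p'<2 .
\end{equation}
The dark bands \eqref{Eq:Bands2} are $D_n=[\lfloor y_n\rfloor,\lfloor y_n\rfloor+1]$, and $D_0$ is the tail band. No two of them are adjacent, because $y_{n+1}-y_n>2$. By \eqref{Eq:Block}, the even endpoint of $D_n$ is $2j$ for a level $j$ of block $n$, which we call its \emph{base}. Also by \eqref{Eq:Block}, if block $n$ is $\{j,j+1\}$, then $D_n\subset[2j,2j+2]$.

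We mark step $x$ of a walk with a letter $\sigma_x$. The steps that change block are marked $\sX$, and each other step is marked $\sM$ or $\sF$. Vertex $x$ is \emph{tight} if $\sigma_x=\sigma_{x+1}=\sX$, $j_{x-1}=j_{x+1}$, and the half-lattice band between the heights $2j_{x-1}$ and $j_{x-1}+j_x$ is dark. Vertex $x$ is a \emph{descent} if
\[
\eta_x=\ind{\sigma_x=\sX}+\ind{\sigma_x=\sM,\ \sigma_{x+1}\ne\sX}-\ind{x\text{ tight}}
\]
equals $1$. Otherwise $\eta_x=0$. The image of $\hh$ is constructed in three stages.

\emph{Stage 1.} Mark each step of $\hh$ within a block by $\sF$ if it ends at the base, and by $\sM$ otherwise. Form a new walk from $r$ with the same $\sX$ steps in the same positions, reading $\sF$ as ``stay'' and $\sM$ as ``move to the other level of the block''. Each $\sM$ or $\sF$ immediately before an $\sX$ is re-chosen, so that the new walk reaches the level at which that $\sX$ step begins.

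\emph{Stage 2.} Delete every $\sF$ from the new walk. What remains is the \emph{core} $(j_0,\ldots,j_m)$. It has steps $\pm1$, with $j_0=r$ and $\nu(j_m)=0$. We regard it as followed by $\sF\sF\cdots$, so that vertex $m$ is a descent if $m>0$. Let the core have $d$ descents, and number its other vertices in $\{1,\ldots,m\}$ by $1,\ldots,m-d$ from the left. Let $\mu_1>\dots>\mu_c$ be the numbers of those at which at least one $\sF$ was deleted.

Form a partition $\lambda$ as follows. For $1\le t\le c$, the first $\sF$ at the vertex numbered $\mu_t$ gives the part $\mu_t+d+t-1$. Every other $\sF$ before the last step of the core gives a part equal to the number of descents to its right in the new walk.

\emph{Stage 3.} Cut an RSOS path into maximal \emph{runs} of edges of equal index, numbered $0,1,\ldots$ from the right. Take the path in $\PP_{r,s}$ whose runs have the indices $j_0,\ldots,j_m$ and are as short as possible. For each part $i$ of $\lambda$, lengthen run $i$ by two edges in its dark band. The result $h$ is the image of $\hh$.

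For example, take $\M(5,7)$ with $r=3$ and $s=2$. The blocks are $\{1,2\}$, $\{3\}$ and $\{4\}$, with dark bands $[2,3]$, $[5,6]$ and $[8,9]$. The path with levels $3,4,3,3,2,2,1,2,1,1,\ldots$ has weight $17$ and word $\sX\sX\sF\sX\sM\sF\sM\sF\sF\cdots$. Its core is $(3,4,3,2,1,2)$, and $\lambda=(3,1)$. The image is
\[
h=(2,3,2,1,2,3,2,3,4,5,6,5,6,5,4,5,4,\ldots),
\]
which also has weight $17$.

\subsection{Proof of the $p'<2p$ bijection}

\emph{Stage 1} is a bijection onto the walks from $r$, with steps in $\{0,\pm1\}$, that are eventually constant at a level of block $0$. To see this, fix the $\sX$ steps and their positions. In a block with one level, all the letters are $\sF$. In a block with two levels, consider a non-empty stretch of letters that ends just before an $\sX$. Under either reading, its last letter is forced and its other letters are arbitrary. The final infinite stretch is, under either reading, an arbitrary word with finitely many letters $\sM$.

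\emph{Stage 2} is a bijection onto the pairs formed by a core and a partition with parts at most $m$. The parts $\mu_t+d+t-1$ form an arbitrary weakly decreasing sequence of $c$ integers in $[d+c,m]$. An $\sF$ never creates a descent at its own endpoint, while an $\sX$ or $\sM$ followed by $\sF$ always does. So the new walk has $d+c$ descents. The remaining letters $\sF$ lie at its start, or after one of its first $d+c-1$ descents. They give arbitrary multiplicities of the parts $1,\ldots,d+c$. We recover $c$ from $\lambda$ as the number of $t$ with $\lambda_t\ge d+t$.

\emph{Stage 3} is a bijection onto $\PP_{r,s}$. An edge of index $j$ either lies in the $j$th dark band, or is a light edge leading away from that band. A light edge always ends its run. Consecutive runs have indices differing by $1$. The index passes from $j-1$ to $j$ at height $e_j$, and from $j+1$ to $j$ at height $e_j+1$. The leftmost run begins at $s$, so its index lies in block $0$. The rightmost has index $r$.

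Thus the indices form a core, which fixes the first and last heights of each finite run. Such a run is an oscillation in its dark band, followed by a light edge when one is needed. It is therefore the shortest non-empty run with those endpoints, lengthened by an arbitrary number of pairs of dark edges.

\subsection{Proof of $p'<2p$ weight preservation (i)}

Consider a marked walk from $r$ that is eventually constant in block $0$, with letters $\sF$. Put $\maj=\sum_xx\eta_x$ and
\begin{equation}\label{Eq:E}
E_x=\nu(j_x)(\delta_x-\delta_{x+1})+\ind{\sigma_x=\sM,\ \sigma_{x+1}\ne\sX}-\ind{x\text{ tight}} .
\end{equation}
Let $g_x=-\nu(j_{x-1})\delta_x$ and $\gamma=\sum_xg_x$. Since $(\nu(j_x)-\nu(j_{x-1}))\delta_x=\ind{\sigma_x=\sX}$, we have $\eta_x=E_x+g_x-g_{x+1}$. Hence
\begin{equation}\label{Eq:Maj}
\sum_xxE_x=\maj-\gamma .
\end{equation}
A stretch of steps within block $n$ contributes $-n$ times its net displacement to $\gamma$, and the final stretch has $n=0$. So $\gamma$ depends only on the sequence of $\sX$ steps. It is the same for $\hh$, for the new walk and for the core.

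Stage 1 changes only letters $\sM$ or $\sF$ that immediately precede an $\sX$, and this affects no $\eta_x$. For Stage 2, restore the deleted letters to the core, beginning with the $c$ distinguished ones in the order $t=1,\ldots,c$. If the vertex numbered $\mu_t$ is at position $i$, the insertion creates a descent at $i$. It also shifts the $d-(i-\mu_t)+(t-1)$ descents to its right. So $\maj$ increases by $\mu_t+d+t-1$. Each remaining $\sF$ only shifts the descents to its right. Therefore
\begin{equation}\label{Eq:Ins}
\maj(\hh)=\maj(\text{core})+|\lambda| .
\end{equation}

\subsection{Proof of $p'<2p$ weight preservation (ii)}

\begin{lemma}\label{Lem:Half}
With $\hh$ marked as in Stage 1, its local energy at $x$ is $E_x$.
\end{lemma}

\Proof Write $j=j_x$ and $n=\nu(j)$. The set $I$ of \eqref{Eq:H} has $\min(1+\delta_x,1-\delta_{x+1})$ elements below $2j$, and $\min(1-\delta_x,1+\delta_{x+1})$ above. These numbers differ by $\delta_x-\delta_{x+1}$. So subtracting $n(\delta_x-\delta_{x+1})$ from the energy replaces $\alpha$ and $\beta$ by $\alpha-n$ and $\beta+n$. These are the functions obtained by taking $D_n$ as the tail band. We list the resulting terms at the heights $2j-2$, $2j-1$, $2j+1$, $2j+2$. Up to reflection there are two cases.

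Suppose that $j$ is the base and $D_n=[2j,2j+1]$. Then $\sigma_x\ne\sM$, and $j-1$ is not in block $n$. The terms are $-\ind{[2j-2,2j-1]\text{ dark}},0,0,0$. The first occurs only at a peak $j-1,j,j-1$. A valley at $j$ is not tight, because $[2j+1,2j+2]$ is light. The sum is thus $-\ind{x\text{ tight}}$.

Suppose that $j$ is not the base and $D_n=[2j-2,2j-1]$. The block is $\{j-1,j\}$, and the bands $[2j-1,2j]$ and $[2j,2j+1]$ are light. The terms are $0,1,0,-\ind{[2j+1,2j+2]\text{ dark}}$. The second occurs exactly when neither neighbouring level is $j+1$, that is, when $\sigma_x=\sM$ and $\sigma_{x+1}\ne\sX$. The last occurs only at a valley $j+1,j,j+1$, where it equals $-\ind{x\text{ tight}}$.
\cqfd

\subsection{Proof of $p'<2p$ weight preservation (iii)}

\begin{lemma}\label{Lem:Core}
$\wt(h)=\sum_{i=1}^miE_i+|\lambda|$, where $E_i$ is given by \eqref{Eq:E} for the core.
\end{lemma}

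\Proof The scoring vertices are the right ends of the runs $1,\ldots,m$. Adding two edges to run $i$ increases $u_x$ and $v_x$ by $1$ at exactly $i$ of them. So we may assume that $\lambda$ is empty. Let $w_i$ be the contribution of the right end of run $i$, and put $w_{m+1}=0$. It suffices to show that $w_i-w_{i+1}=E_i$.

First let $i=m$. If $\sigma_m=\sX$, the leftmost run is monotone and $w_m=0$. If $\sigma_m=\sM$, the run has two edges and returns to $s$, so $w_m=1$. As $\nu(j_m)=0$, this agrees with $E_m$.

Now let $i<m$, $j=j_i$ and $n=\nu(j)$. If the core is straight at $i$, then run $i$ is monotone, and $w_i-w_{i+1}=0=E_i$.

Suppose that the core has a peak at $i$. Run $i$ goes from an up-scoring vertex at height $e_j$ to a down-scoring vertex at height $e_{j-1}+1$. It is either a NE edge followed by a SE edge, or a single SE edge. In both cases its highest point, at position $x$ say, has height $e_{j-1}+2$. Hence
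\[
w_i-w_{i+1}=v_x-u_x=e_{j-1}+2-s .
\]
If $j-1$ lies in block $n$, then $e_{j-1}+1=s+2n$, and the difference is $2n+1=E_i$. Otherwise $j-1$ lies in block $n-1$, and \eqref{Eq:Block} gives $y_{n-1}<2j-1$. The vertex is then tight exactly when $y_{n-1}\ge2j-2$, that is, when $e_{j-1}=s+2n-3$. If it is not tight, then $e_{j-1}=s+2n-2$. So the difference is $2n-\ind{i\text{ tight}}=E_i$.

At a valley, the lowest point of the run has height $e_{j+1}-1$, so $w_i-w_{i+1}=s+1-e_{j+1}$. If $j+1$ lies in block $n$, then $e_{j+1}=s+2n$, and the difference is $1-2n=E_i$. Otherwise $y_{n+1}>2j+1$. The vertex is then tight exactly when $y_{n+1}<2j+2$, that is, when $e_{j+1}=s+2n+2$. If it is not tight, then $e_{j+1}=s+2n+1$. So the difference is $-2n-\ind{i\text{ tight}}=E_i$.
\cqfd

Combining Lemmas \ref{Lem:Half} and \ref{Lem:Core} with \eqref{Eq:Maj} and \eqref{Eq:Ins}, we obtain
\[
\wh(\hh)=\maj(\hh)-\gamma=\maj(\text{core})-\gamma+|\lambda|=\wt(h).
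\]
Together with Lemma \ref{Lem:GF}, this proves Theorem \ref{Thm:2}.
\cqfd

\section{Discussion}

The half-lattice paths for $\M(p,2p+1)$ and $\M(p,2p-1)$ were associated in \cite{BMW,BMW17} with the perturbations $\phi_{1,5}$ and $\phi_{2,1}$. The case $k=2$ of Theorem \ref{Thm:1} covers the whole range $p'>2p$ in which $\phi_{1,5}$ is relevant. Theorem \ref{Thm:2} covers the whole range $p'<2p$ in which $\phi_{2,1}$ is relevant.

The third perturbation of this kind, $\phi_{1,2}$, would correspond to exchanging $p$ and $p'$ in Theorem \ref{Thm:2}. A block can then contain more than two levels, so Stage 1 fails, and we have not found a bijection in that case.

For $k\ge3$, the energy \eqref{Eq:H} was defined combinatorially. We expect it to be the low-temperature limit of the $k\times k$ fused Forrester--Baxter weights when $p'>kp$. We have not proved this, and none of our results depends on it.

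\end{document}
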